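\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}
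\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bT}{\mathbf T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Pfaffians and anticyclotomic Shafarevich--Tate groups]{Pfaffians and the higher Fitting ideals\\ of anticyclotomic Shafarevich--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Da Ronche, Longo and Vigni have computed the higher Fitting ideals of anticyclotomic Shafarevich--Tate groups in terms of bipartite Euler systems. We give a short proof of their theorem, for elliptic curves and for general $\Lambda$-adic representations of rank $2$. Over an artinian quotient, the dual Selmer group is the cokernel of an alternating matrix, and the two reciprocity laws take the form of the expansion rules for its Pfaffians. This treats even and odd Fitting ideals, and the definite and indefinite cases, all at once. It also gives the exact defect in the formula when the Euler system is not primitive.
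\end{abstract}

\maketitle

\section{Introduction}

The anticyclotomic main conjectures for an elliptic curve describe the characteristic ideal of an Iwasawa module. Bertolini--Darmon (\cite{BD}) attacked them by level raising, Howard (\cite{How}) turned their method into the theory of bipartite Euler systems, and proofs along these lines were completed by Burungale--Castella--Kim (\cite{BCK}) and Bertolini--Longo--Venerucci (\cite{BLV}). Recently, Da Ronche--Longo--Vigni (\cite{DLV}) showed that the same Euler system determines all the Fitting ideals of this module up to finite index, and hence its pseudo-isomorphism class. The purpose of this paper is to give a simpler proof of their result.

Let $E/\Q$ be an elliptic curve of conductor $N$ and let $K$ be an imaginary quadratic field whose discriminant $D_K$ is prime to $N$. Factor $N=N^+N^-$, with the primes dividing $N^+$ split and those dividing $N^-$ inert in $K$. Let $p\geq5$ be a good ordinary prime for $E$ that divides neither $D_K$ nor the class number of $K$. The hypotheses of \cite{DLV} are the following:
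\begin{itemize}
\item $N^-$ is square-free and $G_\Q\to\mathrm{Aut}(E[p])$ is onto;
\item $E[p]$ is ramified at every $q\mid N^+$, and at every $q\mid N^-$ with $q\equiv\pm1\pmod p$;
\item $a_p(E)\not\equiv1\pmod p$, and also $a_p(E)\not\equiv-1\pmod p$ if $p$ is inert in $K$.
\end{itemize}
Let $\nu(n)$ be the number of prime factors of $n$. Put $e=0$ if $\nu(N^-)$ is odd (the \emph{definite} case) and $e=1$ if it is even (the \emph{indefinite} case). Let $K_\infty=\bigcup_mK_m$ be the anticyclotomic $\Z_p$-extension of $K$ and set $\Lambda=\Z_p[\![\Gal(K_\infty/K)]\!]$. We write $Y$ for the Pontryagin dual of the Greenberg Selmer group $\Sel_{\mathrm{Gr}}(K_\infty,E[p^\infty])$ and $X$ for the $\Lambda$-torsion submodule of $Y$, which is the dual of the Shafarevich--Tate group.

Let $\cN_k$ be the set of square-free products of $k$-admissible primes. To $n\in\cN_k$, the Euler system of \cite{BD} and \cite{BLV} attaches an element $\lambda_n\in\Lambda/p^k$ if $\nu(n)\equiv e\pmod2$, and a class $\kappa_n\in H_k=\varprojlim_mH^1(K_m,E[p^k])$ otherwise. For even $i\geq0$, consider the ideals
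\begin{align*}
\fC_i(k)&=\bigl(\lambda_n\;\big|\;n\in\cN_{2k},\ \nu(n)\leq i+e\bigr),\\
\fD_i(k)&=\bigl(\varphi(\kappa_n)\;\big|\;n\in\cN_{2k},\ \nu(n)\leq i,\ \varphi\in\Hom_\Lambda(H_k,\Lambda/p^k)\bigr)
\end{align*}
of $\Lambda/p^k$, and let $\fC_i,\fD_i\subset\Lambda$ be their inverse limits over $k$. For ideals $I,J$ of $\Lambda$, write $I\sim J$ if they have the same localization at each height $1$ prime. The next two statements are Theorems A and B of \cite{DLV}; the first one also includes the indefinite formula of \cite[Corollary 5.11]{DLV}.

\begin{itheorem}\label{thmA}
In both the definite and the indefinite case, for every $i\geq0$ one has
\[
\Fitt_i(X)\sim\begin{cases}\fC_i^2&\text{for $i$ even},\\ \fC_{i-1}\fC_{i+1}&\text{for $i$ odd}.\end{cases}
\]
\end{itheorem}

\begin{itheorem}\label{thmB}
In the indefinite case, for every $i\geq0$ one has
\[
\Fitt_i(X)\sim\begin{cases}\fD_i^2&\text{for $i$ even},\\ \fD_{i-1}\fD_{i+1}&\text{for $i$ odd}.\end{cases}
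\]
\end{itheorem}

Both are special cases of Theorem \ref{main}, which concerns general $\Lambda$-adic representations of rank $2$ and contains the abstract results \cite[Theorems 4.4 and 4.5]{DLV}. For even $i$ it states that
\[
\fC_i^2\sim\fC_\infty^2\cdot\Fitt_{i+e}(Y),
\]
where $\fC_\infty$ is defined with no bound on $\nu(n)$. This formula needs no non-vanishing or primitivity hypothesis on the Euler system.

The idea of the proof is as follows. Specialize to a principal artinian ring and relax the Selmer conditions at a suitable finite set of admissible primes. By global duality, the relaxed Selmer group is the graph of an alternating matrix $U$, and the dual of the original Selmer group is $\coker(U)$. In these coordinates, the reciprocity laws \eqref{laws-U} have the same shape as the row expansions \eqref{expansion} of the Pfaffians of $U$. A short induction shows that the $\lambda_n$ are these Pfaffians, up to units and one common factor. The theorem then reduces to the relation between the minors and the Pfaffians of an alternating matrix.

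For comparison, the proof in \cite{DLV} starts from two results of Howard. One is the decomposition $R^e\oplus M\oplus M$ of Selmer groups, which comes from a generalized Cassels--Tate pairing. The other is the rigidity theorem \cite[Theorem 2.5.1]{How} for free Euler systems, which is proved with sheaves on graphs. The argument continues with structure theorems over artinian rings and over discrete valuation rings, and with a control theorem for Shafarevich--Tate groups. Odd $i$ requires a separate proof that $X$ is pseudo-isomorphic to some $M\oplus M$, and Theorem \ref{thmB} requires a second pass with the classes $\kappa_n$. We use none of these results. In particular, Theorem \ref{thmB} follows from an actual equality $\fD_i=\fC_i$ (Proposition \ref{DC}). This equality explains why the $\lambda_n$ also govern the indefinite case, a point left open in the introduction of \cite{DLV}. The arithmetic facts about $E$ that we quote are those on which \cite{DLV} relies; they are listed in \S\ref{inputs}.

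Several of our ingredients have earlier sources. The choice of auxiliary primes (Lemma \ref{core}) and the use of $2k$-admissible primes to work modulo $p^k$ come from \cite{BD} and \cite{How}. Proposition \ref{pfaffian} is a Pfaffian form of Howard's rigidity theorem, and Theorem \ref{artinian} is a counterpart of the structure theorems of Kim (\cite{Kim}) and of \cite[Theorem 3.13]{DLV}; what is new is their proof. The passage from discrete valuation rings to $\Lambda$ is the specialization method of Mazur--Rubin (\cite[\S5.3]{MR}), which \cite{How} and \cite{DLV} use as well. Selmer groups are described by skew-Hermitian matrices in \cite{MRorg} and modelled by alternating ones in \cite{BKLPR}. Reading Fitting ideals from a free relaxed Selmer group is the basic device in the theory of Stark systems (\cite{MRstark}, \cite{BSS}). For other recent work on higher Fitting ideals of $\Lambda$-adic Selmer groups, based on Kolyvagin and Stark systems, see \cite{Ang} and \cite{DLVZ}.

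\subsection*{Structure of the paper}
Section \ref{sec2} contains the algebra that we need. In Section \ref{sec3} we identify a bipartite Euler system with a system of Pfaffians. The general theorem is proved in Section \ref{sec4} and applied to elliptic curves in Section \ref{sec5}.

\section{Background on Fitting ideals and Pfaffians}\label{sec2}

\subsection{Basic properties}
We use the following standard facts about finitely generated modules over a noetherian ring $R$ (see \cite[\S20.2]{Eis} and \cite[Ch.~XIX, \S2]{Lang}). Fitting ideals commute with base change, and $\Fitt_{i+e}(R^e\oplus M)=\Fitt_i(M)$. Over a domain, $\Fitt_i(M)\neq0$ if and only if $i\geq\operatorname{rank}M$. For an exact sequence $0\to M'\to M\to M''\to0$, one has
\begin{equation}\label{ses}
\Fitt_i(M')\Fitt_j(M'')\subset\Fitt_{i+j}(M),\qquad\Fitt_i(M)\subset\Fitt_i(M'').
\end{equation}
Over a discrete valuation ring one also has $\Fitt_i(M)\subset\Fitt_i(M')$, because $M'$ is then isomorphic to a quotient of $M$.

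For an integer $i$, put $i^-=i^+=i$ if $i$ is even and $i^\pm=i\pm1$ if $i$ is odd. In a local ring, $a\doteq b$ means that $(a)=(b)$ or, equivalently, that $a$ is a unit multiple of $b$.

\subsection{Alternating matrices}
Let $U$ be an alternating matrix over $R$, indexed by a finite ordered set $\Omega$. For $S\subset\Omega$ of even cardinality, let $\Pf(S)$ be the Pfaffian of the principal submatrix indexed by $S$, with $\Pf(\emptyset)=1$. The next two lemmas are classical (\emph{cf.} \cite{BE}).

\begin{lemma}\label{cofactor}
\begin{enumerate}
\item If $|S|$ is odd, then there is $w\in R^\Omega$ such that
\begin{equation}\label{expansion}
\begin{aligned}
w_\ell&=\pm\Pf(S\smallsetminus\{\ell\}),&\quad(Uw)_\ell&=0&\quad&\text{for $\ell\in S$},\\
w_\ell&=0,&(Uw)_\ell&=\pm\Pf(S\cup\{\ell\})&&\text{for $\ell\notin S$}.
\end{aligned}
\end{equation}
\item If $|S|$ is even, $z\in R^\Omega$ vanishes outside $S$ and $Uz$ vanishes on $S$, then $\Pf(S)z=0$.
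\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $S=\{\ell_1<\dots<\ell_s\}$. Put $w_{\ell_a}=(-1)^{a-1}\Pf(S\smallsetminus\{\ell_a\})$, and $w_\ell=0$ for $\ell\notin S$. Then $(Uw)_\ell$ is the expansion along the first row of the Pfaffian with rows and columns $\ell,\ell_1,\dots,\ell_s$. This Pfaffian vanishes when an index is repeated.

(2) Given $\ell\in S$, let $w$ be the vector attached to $S\smallsetminus\{\ell\}$ by (1). Then
\[
0=w\cdot Uz=-z\cdot Uw=\pm z_\ell\Pf(S).\qedhere
\]
\end{proof}

Write $|\Omega|=2h+e$ with $e\in\{0,1\}$. For even $i\geq-2$, let $P_i$ be the ideal generated by the $\Pf(S)$ with $|S|\geq2h-i$. In particular, $P_{-2}=0$.

\begin{lemma}\label{minors}
If $R$ is a quotient of a discrete valuation ring, then $\Fitt_{i+e}(\coker U)=P_{i^-}P_{i^+}$ for all $i\geq-e$.
\end{lemma}

\begin{proof}
Neither side changes when $U$ is replaced by $G^{\mathsf t}UG$ with $G$ invertible. For the right-hand side, this is because the Pfaffian of $G^{\mathsf t}UG$ indexed by $S$ equals $\sum_{|S'|=|S|}\det(G_{S',S})\Pf(S')$. By pivoting repeatedly on an entry that divides all the others, we may therefore assume that $U$ is the direct sum of blocks $\bigl(\begin{smallmatrix}0&a_s\\-a_s&0\end{smallmatrix}\bigr)$, with $a_1\mid a_2\mid\dots\mid a_h$, and of a zero block of size $e$. Put $a_{h+1}=0$. Then $P_i=(a_1\cdots a_{h-i/2})$ for even $i$, empty products being $1$. The ideal of minors of order $2h-i$ is generated by the product of the first $2h-i$ terms of the sequence $a_1,a_1,a_2,a_2,\dots$, and the formula follows.
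\end{proof}

\subsection{Fitting ideals of $\Lambda$-modules}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$. Let $\Lambda=\cO[\![t]\!]$, with maximal ideal $\fm$. The letters $\fP$ and $\fQ$ denote height $1$ primes of $\Lambda$, and $\cO_\fQ$ is the integral closure of $\Lambda/\fQ$. ``Almost all'' means all but finitely many, and always excludes $\fQ=(\pi)$.

For ideals $I,J$, write $I\prec J$ if $\ord_\fP(I)\geq\ord_\fP(J)$ for all $\fP$, where $\ord_\fP(0)=\infty$. This says that $(J:I)$ lies in no height $1$ prime, so it is equivalent to the condition in \cite{DLV} that $\mathfrak aI\subset J$ for some $\mathfrak a$ of height $2$. Thus $I\sim J$ means that $I\prec J$ and $J\prec I$.

Let $Y$ be a finitely generated $\Lambda$-module and, for almost all $\fQ$, let $Y_\fQ$ be a finitely generated $\cO_\fQ$-module. We say that the $Y_\fQ$ \emph{control} $Y$ if, for almost all $\fQ$, there is a $\Lambda$-linear map $Y/\fQ Y\to Y_\fQ$ whose kernel and cokernel are finite, of order bounded in terms of $[\cO_\fQ:\Lambda/\fQ]$ alone.

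\begin{lemma}\label{specialization}
Suppose that the $Y_\fQ$ control $Y$. If $I,J$ are ideals of $\Lambda$ such that $I\cO_\fQ=J\Fitt_i(Y_\fQ)$ for almost all $\fQ$, then $I\sim J\Fitt_i(Y)$.
\end{lemma}

\begin{proof}
Fix $\fP=(f)$, where $f$ is either $\pi$ or a distinguished polynomial. Put $g=t$ in the first case and $g=\pi$ in the second, and consider the pairwise distinct ideals $\fQ_j=(f+g^j)$. Below, $j$ is large and all constants are independent of $j$.

\texttt{Step 1.} If $f=\pi$, then $\Lambda/\fQ_j$ is a discrete valuation ring, since $t^j+\pi$ is an Eisenstein polynomial. Otherwise, write $\Lambda/\fP=\cO[\alpha]$ with $f(\alpha)=0$. As $\pi^{j-1}\in f'(\alpha)^2\cO[\alpha]$, Hensel's lemma (\cite[Theorem 7.3]{Eis}) gives a root $\beta\in\alpha+\pi\cO[\alpha]$ of $f+\pi^j$. The map $\Lambda/\fQ_j\to\cO[\alpha]$ with $t\mapsto\beta$ is onto by Nakayama's lemma. It is bijective because both sides are free of the same rank over $\cO$.

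In both cases, $\fQ_j$ is prime and $\Lambda/\fQ_j$ has constant index in $\cO_j=\cO_{\fQ_j}$. Moreover, $g^b\cO_j\subset\Lambda/\fQ_j$ for a constant $b$.

\texttt{Step 2.} Normalize the valuation $v_j$ of $\cO_j$ by $v_j(g)=1$, so that $v_j(f)=j$. If $a\in\Lambda\smallsetminus\fP$, then $g^c\in(f,a)$ for some $c$, and so $v_j(a)\leq c$ for $j>c$. Factoring out the largest power of $f$, we find that every ideal $\mathfrak a$ of $\Lambda$ satisfies
\begin{equation}\label{limit}
\ord_\fP(\mathfrak a)=\lim_{j\to\infty}v_j(\mathfrak a\cO_j)/j.
\end{equation}

\texttt{Step 3.} Consider the $\cO_j$-linear map $\phi:Y\otimes_\Lambda\cO_j\to Y_{\fQ_j}$. Its cokernel has bounded order. If $z\in\ker\phi$, then $g^bz=y\otimes1$ for some $y$ in the kernel of $Y/\fQ_jY\to Y_{\fQ_j}$, so a fixed power of $g$ kills $z$. Since $\cO_j$ is a discrete valuation ring, $\ker\phi$ needs no more generators than $Y$ does. Hence a fixed power $g^d$ lies in both $\Fitt_0(\ker\phi)$ and $\Fitt_0(\coker\phi)$.

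By \eqref{ses} and the sentence after it, the ideals $\Fitt_i(Y)\cO_j$ and $\Fitt_i(Y_{\fQ_j})$ both lie between $g^d\Fitt_i(\operatorname{im}\phi)$ and $\Fitt_i(\operatorname{im}\phi)$. Therefore $v_j(I\cO_j)$ and $v_j(J\Fitt_i(Y)\cO_j)$ are both infinite or differ by at most $d$. Now apply \eqref{limit}.
\end{proof}

\section{Bipartite Euler systems}\label{sec3}

\subsection{Bipartite Euler systems over $\Lambda$}\label{setting}
Let $K$ be an imaginary quadratic field, let $\tau\in G_\Q$ be a complex conjugation and let $p\geq5$ (for $p<5$ there are no admissible primes). Let $\bT$ be a free $\Lambda$-module of rank $2$ with a continuous action of $G_K$. For a $\Lambda$-module $M$, put $T_M=\bT\otimes_\Lambda M$, and let $\overline T=\bT/\fm\bT$.

Fix a Selmer structure $\cF$ on $\bT$, that is, a submodule of each $H^1(K_v,\bT)$, equal to the unramified one outside a finite set $\Sigma$ that contains the places above $p$ and those where $\bT$ ramifies. As in \cite[\S3.4]{DLV}, let $\mathbf A$ be the discrete module dual to $\bT$, with the dual Selmer structure. Put
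\[
Y=\Sel_\cF(K,\mathbf A)^\vee,\qquad X=Y_{\Lambda\text{-tors}}.
\]
The $\Lambda$-module $Y$ is finitely generated. Nothing else about it will be used, apart from part (3) of Assumption \ref{ass}.

Let $\cP$ be a set of prime numbers $\ell$ that are inert in $K$, lie outside $\Sigma$ and satisfy $p\nmid\ell^2-1$. Let $I_\ell\subset\Lambda$ be the smallest ideal modulo which the Frobenius of $K_\ell$ has characteristic polynomial $(Z-1)(Z-\ell^2)$ on $\bT$. For a square-free product $n$ of primes in $\cP$, put $I_n=\sum_{\ell\mid n}I_\ell$. Let $\cP_k$ be the set of \emph{$k$-admissible} primes, namely the $\ell\in\cP$ with $I_\ell\subset\pi^k\Lambda$, and let $\cN_k$ be the set of their square-free products, including $1$.

For $\ell\in\cP_k$, the $G_{K_\ell}$-module $\bT/\pi^k$ splits as $\Lambda/\pi^k\oplus(\Lambda/\pi^k)(1)$, and the pro-$p$ completion of $K_\ell^\times$ is $\Z_p$. So local class field theory and Kummer theory give an isomorphism
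\begin{equation}\label{local}
H^1(K_\ell,T_M)=H^1(K_\ell,M)\oplus H^1(K_\ell,M(1))\simeq M\oplus M,
\end{equation}
functorial in the finitely generated $\Lambda/\pi^k$-module $M$. The first summand is the unramified subgroup and the second is called \emph{ordinary}. For $c\in H^1(K,T_M)$, we write
\[
\loc_\ell(c)=\bigl(x_\ell(c),y_\ell(c)\bigr)\in M\oplus M.
\]
Selmer structures propagate to quotients by images and to submodules by inverse images. The structure $\cF(n)$ is obtained from $\cF$ by imposing, at each $\ell\mid n$, the ordinary condition $x_\ell=0$ in place of the unramified condition $y_\ell=0$.

Fix $e\in\{0,1\}$. Call $n$ \emph{definite} if $\nu(n)\equiv e\pmod2$, and \emph{indefinite} otherwise.

\begin{definition}[Howard]
A \emph{bipartite Euler system} consists of elements $\lambda_n\in\Lambda/I_n$ for definite $n$ and classes $\kappa_m\in\Sel_{\cF(m)}(K,\bT/I_m\bT)$ for indefinite $m$, such that the \emph{reciprocity laws}
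\begin{equation}\label{laws}
y_\ell(\kappa_m)\doteq\lambda_{m/\ell}\quad\text{if $\ell\mid m$},\qquad x_\ell(\kappa_m)\doteq\lambda_{m\ell}\quad\text{if $\ell\nmid m$}
\end{equation}
hold in $\Lambda/\pi^k$ whenever $m\in\cN_k$ and $\ell\in\cP_k$.
\end{definition}

We fix such a system, and keep the names $\lambda_n$ and $\kappa_m$ after any change of coefficients. Put $T_\fQ=\bT\otimes_\Lambda\cO_\fQ$, $V_\fQ=T_\fQ[1/p]$ and $A_\fQ=V_\fQ/T_\fQ$. The following assumption is in force in Sections \ref{sec3} and \ref{sec4}.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $H^0(K,\overline T)=0$. For every $k$ and every non-zero $c\in H^1(K,\overline T)$, there are infinitely many $\ell\in\cP_k$ with $\loc_\ell(c)\neq0$.
\item For almost all $\fQ$, there is a perfect symmetric pairing $T_\fQ\times T_\fQ\to\cO_\fQ(1)$ with $(\sigma a,\tau\sigma\tau b)=\sigma(a,b)$ for $\sigma\in G_K$. There is a Selmer structure $\cF_\fQ$ on $V_\fQ$, unramified at the primes in $\cP$, whose conditions at $v$ and $\bar v$ are orthogonal complements for the resulting local Tate pairings. Each $\kappa_m$ specializes to a class in $\Sel_{\cF_\fQ(m)}(K,T_\fQ/I_mT_\fQ)$.
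\item The modules $Y_\fQ=\Sel_{\cF_\fQ}(K,A_\fQ)^\vee$ control $Y$.
\end{enumerate}
\end{assumption}

\begin{remark}
These conditions are part of the setting of \cite[\S3.4]{DLV}; see Assumption 3.22 there. Two conventions should be made explicit. We take $X$ to be the torsion submodule of $Y$, as in Sections 1 and 5 of \cite{DLV}. Also, the sets $\cP_k$ in (1) are those attached to $\bT$. The proof of \cite[Theorem 4.4]{DLV} identifies them with the corresponding sets for the $T_\fQ$, and the two notions agree for the anticyclotomic deformation of any fixed representation.
\end{remark}

\begin{lemma}\label{detect}
Let $M$ be a $\Lambda/\pi^k$-module of finite order. Every non-zero $c\in H^1(K,T_M)$ satisfies $\loc_\ell(c)\neq0$ for infinitely many $\ell\in\cP_k$.
\end{lemma}

\begin{proof}
Since $H^0(K,\overline T)=0$, the functor $M\mapsto H^1(K,T_M)$ is left exact on modules of finite order. Replacing $c$ by a non-zero multiple, we may assume that $\fm c=0$. Then $c$ comes from $H^1(K,T_{M[\fm]})$, which is a direct sum of copies of $H^1(K,\overline T)$. By \eqref{local}, the group $H^1(K_\ell,T_{M[\fm]})$ injects into $H^1(K_\ell,T_M)$, so Assumption \ref{ass}(1) gives the claim.
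\end{proof}

\subsection{Selmer groups over a principal artinian ring}
For the rest of this section, fix $\fQ$ as in Assumption \ref{ass}(2) and write $\cF$ for $\cF_\fQ$. Let $\varpi$ be a uniformizer of $\cO_\fQ$ and let $\F$ be its residue field.

Let $R=\cO_\fQ/\varpi^a$ be a quotient killed by $\pi^k$, and let $n\in\cN_k$. The local conditions that $T_R\simeq A_\fQ[\varpi^a]$ inherits from $T_\fQ$ and from $A_\fQ$ coincide, and they are self-dual (see \cite[\S\S1.3--1.4]{Rub} or \cite[Example 1.3.3, Lemma 3.7.1]{MR}). Also, $H^1(K,T_R)=H^1(K,A_\fQ)[\varpi^a]$ because $H^0(K,A_\fQ)=0$. Together with \eqref{local}, this gives
\begin{equation}\label{torsion}
\Sel_\cF(K,T_R)^\vee\simeq Y_\fQ\otimes R,\qquad\Sel_{\cF(n)}(K,T_R)[\varpi]\simeq\Sel_{\cF(n)}(K,T_\F).
\end{equation}
Let $\Omega$ be the set of primes dividing $n$. Let $\Sel^n(K,T_R)$ be the group of classes that satisfy $\cF$ outside $\Omega$, with no condition on $\Omega$. Put $x=(x_\ell)_{\ell\in\Omega}$ and $y=(y_\ell)_{\ell\in\Omega}$.

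\begin{lemma}\label{duality}
After each $y_\ell$ is rescaled by a unit of $R$, the image of
\[
(x,y):\Sel^n(K,T_R)\longrightarrow R^\Omega\oplus R^\Omega
\]
is its own orthogonal complement for the form $\bigl\langle(x,y),(x',y')\bigr\rangle=x\cdot y'+x'\cdot y$.
\end{lemma}

\begin{proof}
On $W=\Ind_K^\Q T_R=T_R\oplus\tau T_R$, define
\[
[a+\tau a',b+\tau b']=(a,b')-(a',b)\in R(1).
\]
This pairing is perfect, alternating and $G_\Q$-equivariant. By Shapiro's lemma, $H^1(\Q_q,W)=\bigoplus_{v\mid q}H^1(K_v,T_R)$, and the cup product on this group is, up to sign, the local Tate pairing of Assumption \ref{ass}(2). It is perfect, and it is symmetric because $[\,,]$ is alternating.

For $\ell\in\Omega$, the $G_{\Q_\ell}$-module $W$ is $\Ind R\oplus\Ind R(1)$. The Frobenius of $K_\ell$ acts on the two summands by $1$ and $\ell^2$, and it multiplies $[\,,]$ by $\ell^2$. As $\ell^2-1$ is a unit, both summands are isotropic, and hence so are the two summands in \eqref{local}. The local pairing at $\ell$ is therefore a unit multiple of $x_\ell y'_\ell+x'_\ell y_\ell$.

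Finally, the Selmer structures that are strict and relaxed on $\Omega$ are dual to each other. Poitou--Tate duality (\cite[Theorem 2.3.4]{MR}) then says that the image of the relaxed Selmer group is its own orthogonal complement for the sum of the local pairings.
\end{proof}

The rescaling does not affect \eqref{laws}. Say that $n$ is \emph{core} if $\Sel_{\cF(n)}(K,T_\F)=0$.

\begin{lemma}\label{core}
Every $m\in\cN_k$ divides a core integer $n\in\cN_k$.
\end{lemma}

\begin{proof}
Suppose that $0\neq c\in\Sel_{\cF(m)}(K,T_\F)$. By Lemma \ref{detect}, there is $\ell\in\cP_k$ prime to $m$ with $x_\ell(c)\neq0$. For any $c'\in\Sel_{\cF(m\ell)}(K,T_\F)$, Lemma \ref{duality} applied to $m\ell$ gives $x_\ell(c)y_\ell(c')=0$, so $y_\ell(c')=0$. Thus $\Sel_{\cF(m\ell)}(K,T_\F)$ is a subgroup of the finite group $\Sel_{\cF(m)}(K,T_\F)$, and it does not contain $c$. Now iterate.
\end{proof}

\begin{proposition}\label{matrix}
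If $n$ is core, then $x:\Sel^n(K,T_R)\to R^\Omega$ is bijective and $y=Ux$ for an alternating matrix $U$. Moreover, $Y_\fQ\otimes R\simeq\coker U$.
\end{proposition}

\begin{proof}
The kernel of $x$ is $\Sel_{\cF(n)}(K,T_R)$, which vanishes by \eqref{torsion}. By Lemma \ref{duality}, the image of $(x,y)$ has $|R^\Omega|$ elements. So $x$ is bijective, and this image is the graph of a matrix $U$. Its isotropy means that $U+U^{\mathsf t}=0$, so $U$ is alternating, $p$ being odd. Lastly, $\Sel_\cF(K,T_R)=\ker y\simeq\ker U$ has dual $\coker U^{\mathsf t}=\coker U$, and we conclude by \eqref{torsion}.
\end{proof}

\subsection{Bipartite Euler systems and Pfaffians}
Now take $R=\cO_\fQ/\pi^{2k}$ and put $\overline R=\cO_\fQ/\pi^k$. Let $n\in\cN_{2k}$ be core, and let $U$ be the matrix in Proposition \ref{matrix}. For $S\subset\Omega$, put $n_S=n/\prod_{\ell\in S}\ell$. When $n_S$ is definite, write $\lambda(S)=\lambda_{n_S}\in R$.

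\begin{proposition}\label{pfaffian}
If $n$ is indefinite, then all the $\lambda(S)$ vanish. If $n$ is definite, then
\[
\lambda(S)\doteq\lambda_n\Pf(S)\quad\text{in $\overline R$}
\]
for every $S\subset\Omega$ of even cardinality.
\end{proposition}

\begin{proof}
Suppose that $n_S$ is indefinite. The class $\kappa_{n_S}$ lies in $\Sel^n(K,T_R)$; put $v=x(\kappa_{n_S})$, so that $y(\kappa_{n_S})=Uv$. Its local conditions and the reciprocity laws \eqref{laws} read
\begin{equation}\label{laws-U}
\begin{aligned}
v_\ell&\doteq\lambda(S\smallsetminus\{\ell\}),&\quad(Uv)_\ell&=0&\quad&\text{for $\ell\in S$},\\
v_\ell&=0,&(Uv)_\ell&\doteq\lambda(S\cup\{\ell\})&&\text{for $\ell\notin S$}.
\end{aligned}
\end{equation}
In particular, if all the $\lambda(S\smallsetminus\{\ell\})$ vanish, then so do $v$ and all the $\lambda(S\cup\{\ell\})$. When $n$ is indefinite this applies to $S=\emptyset$, and the first claim follows by induction on $|S|$.

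Now let $n$ be definite. The formula is trivial for the empty set. Let $|S|$ be odd, assume the formula for all the sets $S\smallsetminus\{\ell\}$, and let $w$ be the vector in \eqref{expansion}. It suffices to find a unit $u\in R^\times$ such that
\begin{equation}\label{vw}
v\equiv u\lambda_nw\pmod{\pi^k}.
\end{equation}
Indeed, multiplying by $U$ and comparing \eqref{laws-U} with \eqref{expansion} then gives the formula for all the sets $S\cup\{\ell\}$ with $\ell\notin S$.

By the inductive hypothesis, $v_\ell\doteq\lambda_nw_\ell$ in $\overline R$ for every $\ell$. If $\lambda_nw\equiv0\pmod{\pi^k}$, then both sides of \eqref{vw} are zero. Otherwise, choose $\ell\in S$ with $\lambda_nw_\ell\notin\pi^kR$. Then $v_\ell$ and $\lambda_nw_\ell$ have the same valuation, so $v_\ell=u\lambda_nw_\ell$ in $R$ for some unit $u$. The vector $z=v-u\lambda_nw$ vanishes outside $S\smallsetminus\{\ell\}$, and $Uz$ vanishes on $S$. Lemma \ref{cofactor}(2), applied to $S\smallsetminus\{\ell\}$, gives $w_\ell z=0$. Since $w_\ell$ divides $\pi^k$, we get $\pi^kz=0$. Over $R=\cO_\fQ/\pi^{2k}$ this means that $z\equiv0\pmod{\pi^k}$, which is \eqref{vw}.
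\end{proof}

For even $i\geq-2$ and for $i=\infty$, let $\fc_i$ be the ideal of $\overline R$ generated by the $\lambda_m$ with $m\in\cN_{2k}$ definite and $\nu(m)\leq i+e$.

\begin{theorem}\label{artinian}
For every $i\geq-e$, there is an equality
\[
\fc_{i^-}\fc_{i^+}=\fc_\infty^2\Fitt_{i+e}(Y_\fQ)
\]
of ideals of $\overline R$. If $\fc_\infty\neq0$, then $\cN_{2k}$ contains a definite core integer.
\end{theorem}

\begin{proof}
Each of $\fc_{i^-}$, $\fc_{i^+}$, $\fc_\infty$ is generated by finitely many of the $\lambda_m$ that define it. By Lemma \ref{core}, there is a core $n\in\cN_{2k}$ divisible by all these $m$. We apply Proposition \ref{pfaffian}. If $n$ is indefinite, then the three ideals are zero. If $n$ is definite, then $|\Omega|=2h+e$ for some $h$, and $\nu(n_S)\leq i^\pm+e$ if and only if $|S|\geq2h-i^\pm$. Hence $\fc_{i^\pm}=\lambda_nP_{i^\pm}\overline R$ and $\fc_\infty=\lambda_n\overline R$. The equality follows from Lemma \ref{minors} and Proposition \ref{matrix}.
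\end{proof}

\section{Higher Fitting ideals of $X$}\label{sec4}

\subsection{The ideals $\fC_i$ and $\fD_i$}
For even $i\geq-2$ and for $i=\infty$, let $\fC_i(k)$ be the ideal of $\Lambda/\pi^k$ generated by the $\lambda_n$ with $n\in\cN_{2k}$ definite and $\nu(n)\leq i+e$. The inverse images of the $\fC_i(k)$ in $\Lambda$ decrease with $k$, and their intersection is $\fC_i=\varprojlim_k\fC_i(k)$. Note that $\fC_{-2}=0$ and $\fC_i\subset\fC_\infty$.

\begin{lemma}\label{compact}
Let $B$ be a $\Lambda$-algebra of finite order. For $k\gg0$, the ideals $\fC_i(k)$ and $\fC_i$ have the same image in $B$.
\end{lemma}

\begin{proof}
The images of the $\fC_i(k)$ are defined for large $k$ and decrease, so they are eventually constant. Let $b$ lie in all of them. The elements of $\Lambda$ that map to $b$ and reduce into $\fC_i(k)$ form, as $k$ grows, a decreasing sequence of non-empty closed sets. Since $\Lambda$ is compact, these sets have a common element, and it lies in $\fC_i$.
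\end{proof}

When $e=1$ and $i\geq0$ is even, let $\fD_i(k)\subset\Lambda/\pi^k$ be generated by the $\varphi(\kappa_m)$, where $m\in\cN_{2k}$ is indefinite, $\nu(m)\leq i$ and $\varphi:H^1(K,\bT/\pi^k)\to\Lambda/\pi^k$ is $\Lambda$-linear. Put $\fD_i=\varprojlim_k\fD_i(k)$.

\begin{proposition}\label{DC}
If $e=1$, then $\fD_i(k)=\fC_i(k)$ for all $k$ and all even $i\geq0$. Hence $\fD_i=\fC_i$.
\end{proposition}

\begin{proof}
The generators of $\fC_i(k)$ are the elements $\lambda_{m\ell}\doteq x_\ell(\kappa_m)$, with $m$ as above and $\ell\in\cP_{2k}$ prime to $m$. So $\fC_i(k)\subset\fD_i(k)$.

Conversely, fix $m$ and $\varphi$, and let $B=\Lambda/(\pi^k,t^a)$ with $a\geq1$. Suppose that $b\in\Lambda$ kills $\fC_i(k)B$. Then the image of $b\kappa_m$ in $H^1(K,T_B)$ is locally trivial at every $\ell\in\cP_{2k}$ prime to $m$, so it is zero by Lemma \ref{detect}. It follows that $b\kappa_m\in t^aH^1(K,\bT/\pi^k)$, and hence $b\varphi(\kappa_m)=0$ in $B$. The ring $B$ is artinian and Gorenstein, so each of its ideals equals its double annihilator. Therefore $\varphi(\kappa_m)\in\fC_i(k)+(t^a)$. As $a$ is arbitrary, $\varphi(\kappa_m)\in\fC_i(k)$.
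\end{proof}

\subsection{Main result}
We shall refer to two further conditions, which are Assumptions 3.23 and 4.1 of \cite{DLV}.
\begin{itemize}
\item[(N)] $\lambda_1\neq0$ if $e=0$, and $\kappa_1\neq0$ if $e=1$.
\item[(P)] For each $\fP$ there is $a\geq1$ such that, for all $k\geq a$, some definite $n\in\cN_k$ has $\lambda_n\neq0$ in $\Lambda/(\fP,g^a)$. Here $g=\pi$ if $\fP\neq(\pi)$, and $g=t$ if $\fP=(\pi)$.
\end{itemize}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the following statements hold.
\begin{enumerate}
\item $\fC_{i^-}\fC_{i^+}\sim\fC_\infty^2\Fitt_{i+e}(Y)$ for all $i\geq-e$.
\item If \textup{(N)} holds, then $Y$ has rank $e$ and $\fC_{i^-}\fC_{i^+}\sim\fC_\infty^2\Fitt_i(X)$ for all $i\geq0$. In particular, $\fC_{i^-}\fC_{i^+}\prec\Fitt_i(X)$.
\item If \textup{(N)} and \textup{(P)} hold, then $\Fitt_i(X)\sim\fC_{i^-}\fC_{i^+}$ for all $i\geq0$. If moreover $e=1$, then $\Fitt_i(X)\sim\fD_{i^-}\fD_{i^+}$.
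\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $\fQ$ as in Assumption \ref{ass}(2) and an integer $a\geq1$. Take $k\gg0$ and reduce the equality in Theorem \ref{artinian} modulo $\pi^a$. By Lemma \ref{compact} with $B=\cO_\fQ/\pi^a$, the ideals $\fC_{i^-}\fC_{i^+}\cO_\fQ$ and $\fC_\infty^2\Fitt_{i+e}(Y_\fQ)$ agree modulo $\pi^a$. Since $a$ is arbitrary, they are equal. Now apply Lemma \ref{specialization}.

(2) We first check that $\fC_0\neq0$. If $e=0$, then $\lambda_1\in\fC_0$. If $e=1$, then $\kappa_1$ is non-zero in $H^1(K,T_B)$ for some $B=\Lambda/\fm^a$, because $H^1(K,\bT)=\varprojlim_aH^1(K,\bT/\fm^a)$ (\cite[Proposition B.2.3]{Rub}). For each $k\geq a$, Lemma \ref{detect} gives $\ell\in\cP_{2k}$ such that $\lambda_\ell\doteq x_\ell(\kappa_1)$ is non-zero in $B$. So $\fC_0\neq0$ by Lemma \ref{compact}.

It follows that $\fC_\infty\neq0$. Part (1) with $i=0$ shows that $\Fitt_e(Y)\neq0$. When $e=1$, part (1) with $i=-1$ shows that $\Fitt_0(Y)=0$. Thus $Y$ has rank $e$. For every $\fP$, we then have $Y\otimes\Lambda_\fP\simeq\Lambda_\fP^e\oplus(X\otimes\Lambda_\fP)$ over the discrete valuation ring $\Lambda_\fP$. Hence $\Fitt_{i+e}(Y)\sim\Fitt_i(X)$.

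(3) By (P) and Lemma \ref{compact}, the image of $\fC_\infty$ in $\Lambda/(\fP,g^a)$ is non-zero. So $\fC_\infty$ is contained in no $\fP$, that is, $\fC_\infty\sim\Lambda$. The last assertion follows from Proposition \ref{DC}.
\end{proof}

\begin{remark}
Assume (N) and fix $\fP$. The exponents of the elementary divisors of $X\otimes\Lambda_\fP$ are the successive differences of the integers $\ord_\fP\Fitt_i(X)$. By part (2), they are the integers $\ord_\fP(\fC_{2s})-\ord_\fP(\fC_{2s+2})$ for $s\geq0$, each taken twice. So the $\fC_i$ determine $X$ up to pseudo-isomorphism even without (P), and $X$ is pseudo-isomorphic to a module of the form $M\oplus M$.
\end{remark}

\section{Elliptic curves}\label{sec5}

We return to the setting of the introduction, so $\cO=\Z_p$ and $\bT=\varprojlim_m\Ind_{K_m}^KT_p(E)$. At a place $v\mid pN^-$, let $\Fil_v\subset T_p(E)$ be the line given by ordinary reduction or by the Tate parametrization. A local class is \emph{ordinary} if it comes from the cohomology of the submodule induced by $\Fil_v$. The Greenberg structures $\cF$ on $\bT$ and $\cF_\fQ$ on $V_\fQ$ are ordinary at $v\mid pN^-$ and unramified elsewhere. By Shapiro's lemma, $Y$ and $X$ are the modules of the introduction and $H^1(K,\bT/p^k)=H_k$.

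Let $\cP$ consist of the inert primes $\ell\nmid Np$ with $p\nmid\ell^2-1$. Inert primes split completely in $K_\infty/K$, so $I_\ell=\bigl(a_\ell(E)^2-(\ell+1)^2\bigr)$. Thus $\cP_k$ is the set of $k$-admissible primes of \cite{BD}.

\subsection{Arithmetic input}\label{inputs}
We quote the following results. None of them concerns higher Fitting ideals.
\begin{enumerate}
\item[(a)] The elements $\lambda_n$ and $\kappa_n$ form a bipartite Euler system for $(\bT,\cF,\cP)$ (\cite[Theorems 4.1 and 4.2]{BD}, \cite[\S\S4.2, 6.1, 6.2]{BLV}).
\item[(b)] For every $k$, each non-zero class in $H^1(K,E[p])$ has non-zero localization at infinitely many $k$-admissible primes (\cite[Theorem 3.2]{BD}).
\item[(c)] For $\fQ\neq(p)$, the pairing $(a,b)=\langle a,\tau b\rangle_{\mathrm{Weil}}$ extends to a pairing on $T_\fQ$ as in Assumption \ref{ass}(2), for which $\cF_\fQ$ is self-dual. The modules $Y_\fQ$ control $Y$ (\cite[Proposition 3.3.1 and Lemma 3.3.4]{How}).
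\item[(d)] $\lambda_1\neq0$ if $e=0$, and $\kappa_1\neq0$ if $e=1$ (\cite{Vat}, \cite{Cor}, \cite{CV}).
\item[(e)] Let $\Sel_n\subset H^1(K,E[p])$ be the group of classes that are ordinary at the places dividing $pN^-n$ and unramified elsewhere. If $n\in\cN_1$ is definite and $\Sel_n=0$, then $\lambda_n$ is a unit (\cite[\S7.2.4]{BLV}; \emph{cf.} \cite[\S7]{Zha}).
\end{enumerate}

\begin{remark}
Statement (e) is obtained by comparing two formulas for the central $L$-value over $K$ of a newform of level $Nn$ congruent to $E$: the rank zero formula that follows from the work of Skinner--Urban (\cite{SU}), and Gross's formula. Their Tamagawa terms differ by the exponents at the primes dividing $N^+$, which vanish because $E[p]$ is ramified there.

We use (a)--(e) in the generality in which they are used in \cite[Section 5]{DLV}. The current version of \cite{BLV} has one more standing hypothesis, namely $H^0(\Q_q,E[p])=0$ for $q\mid N^+$, which it imposes to simplify the local conditions at these primes. This hypothesis is not listed in \cite{DLV} and plays no role in our arguments. A reader who wishes to take (a) and (e) verbatim from \cite{BLV} should add it, here and in \cite{DLV} alike.
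\end{remark}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
Specialization preserves ordinary classes and unramified classes, so it takes $\cF$ into $\cF_\fQ$. Also, $E(K)[p]=0$ because the representation on $E[p]$ is surjective. Hence (a), (b) and (c) give Assumption \ref{ass}, and (d) is condition (N). By Theorem \ref{main}(3), it remains to check (P). By (e), it is enough to find, for arbitrarily large $k$, a definite $n\in\cN_{2k}$ with $\Sel_n=0$.

We saw in the proof of Theorem \ref{main} that $\fC_\infty\neq0$. Choose $\fQ=(t-p^j)$ not containing $\fC_\infty$, so that $\cO_\fQ=\Z_p$ and $T_\F=E[p]$. For $k\gg0$ the ideal $\fc_\infty\subset\Z/p^k\Z$ is non-zero. By Theorem \ref{artinian}, there is then a definite $n\in\cN_{2k}$ with $\Sel_{\cF_\fQ(n)}(K,E[p])=0$. This group is $\Sel_n$, as one sees by comparing the local conditions at the places $v\mid Np$.
\begin{itemize}
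\item If $v\mid N^+$, then the inertia invariants of $A_\fQ$ are divisible. Indeed, they vanish for additive reduction since $p\geq5$, and they are isomorphic to $\Q_p/\Z_p$ for multiplicative reduction since $E[p]$ is ramified. So $\cF_\fQ$ induces the unramified condition on $E[p]$.
\item If $v\mid N^-$, then $T_\fQ=T_p(E)$ as a $G_{K_v}$-module and $H^1(K_v,V_\fQ)=0$. So the induced condition is the Kummer image of $E(K_v)$, which is the ordinary condition by the Tate parametrization.
\item If $v\mid p$, then $H^0(K_v,E[p]/\Fil_v)=0$ by the hypothesis on $a_p(E)$. Hence $H^1(K_v,T_\fQ/\Fil_v)$ is torsion-free and, by local duality, $H^2(K_v,\Fil_vT_\fQ)=0$. The first fact shows that the condition on $T_\fQ$ is the ordinary one, and the second that it maps onto the ordinary condition on $E[p]$.
\end{itemize}
This proves (P), and with it Theorems \ref{thmA} and \ref{thmB}.\qed

\end{document}
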